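# Exact emittance of a strongly correlated quantum point contact

Claude

*Autonomous unpublished manuscript*

*We calculate the term linear in frequency of the admittance of a point contact between Luttinger-liquid channels, without a mean-field approximation and to all orders in the backscattering. A sum rule reduces this emittance to a dc correlation. At zero temperature we obtain it in closed form for every bias. It is fixed by the dc current–voltage curve and the interaction parameter $g$, and it changes sign exactly where the differential transmission equals one half. For $g=1/m$ we also obtain it at all temperatures and voltages.*

The dc conductance of a coherent conductor measures the probability that a carrier is transmitted. The ac response also probes how long charge remains in the sample and how it is screened [1,2]. At low frequency the admittance is $G(\omega)=G(0)-i\omega E+\dots$, where the emittance $E$ is positive for a capacitive response and negative for an inductive one. For a symmetric single-channel point contact with transmission $T=1-R$, Christen and Büttiker [3] found

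$$E=\frac{R^2}{C_0^{-1}+4/D}-\frac D4T^2 .\tag{1}$$

Here $C_0$ is the geometric capacitance and $D$ is $e^2$ times the density of states (DOS) near the barrier. For $C_0\gg D$ this becomes $E=(D/4)(R-T)$.

Equation (1) describes independent carriers in a self-consistent potential. That picture fails for a constriction in a Laughlin state of filling factor $g$ [4,5]. It also fails for a spin-polarized channel in series with a resistance $R_s$ at energies below $\hbar/R_sC_0$, where $g=(1+e^2R_s/h)^{-1}$ [6]. Both systems are described by the boundary sine-Gordon model, whose dc current [5,7] and dc noise [8] are known exactly. Its admittance is known at the free-fermion point $g=1/2$ [4,9], in low orders of perturbation theory [10], and from form factors at zero temperature and zero bias [11]. Exact fluctuation relations connect the dissipative part with the noise [12], and the low frequency noise at finite bias has been studied in Refs. [13,14]. To our knowledge, the reactive part has not been obtained at finite bias or temperature across the crossover from weak to strong backscattering, except at $g=1/2$ and in the classical limit. This Letter provides it.

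The results are stated and discussed first. We then derive them from the real-time series in the backscattering amplitude, and treat finite temperatures with the Bethe ansatz.

We set $\hbar=k_B=1$ and take $0<g<1/2$, with $g=1/2$ included as a limit. The contact has backscattering amplitude $\lambda$, temperature $\Theta$ and dc bias $V$. With $G_0=ge^2/2\pi$, we define $T=1-R=G_0^{-1}dI/dV$. This differential transmission can exceed unity [5]. The emittance is

$$E=\frac D4(R-T)+E_* .\tag{2}$$

The first term is due to propagation along the edge channels and is absent in the resistive circuit. The second is generated by correlations at the barrier and has no counterpart in Eq. (1). It vanishes for $\lambda=0$ and obeys the sum rule

$$\lambda\frac{\partial E_*}{\partial\lambda}=\frac1{2\Theta}\,\frac{\partial}{\partial V}S(H_B,I_{\rm out}).\tag{3}$$

Here $H_B$ is the barrier energy, $I_{\rm out}$ is the difference of the two outgoing currents, and $S(X,Y)=\frac12\int dt\,\langle\{\delta X(t),\delta Y(0)\}\rangle$.

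At $\Theta=0$ we find

$$E=\frac{D+D_*}{4}(R-T),\qquad D_*(V)=\frac{4(1-g)e}{\pi^2}\int_0^\infty dV'\,\frac{T(V')-T(V)}{V'^2-V^2}.\tag{4}$$

The $(R-T)$ law thus survives strong correlations, but with an additional DOS that can be read off a dc measurement. Explicitly, $T={\rm Re}\,\mathcal T$ and $D_*=-[2(1-g)e/\pi V]\,{\rm Im}\,\mathcal T$, where

$$\mathcal T=\frac12\int_0^1\frac{dx}{\sqrt{1-x}}\Big[1+x^g(1-x)^{1-g}(-iu)^{2g-2}\Big]^{-3/2}.\tag{5}$$

Here $u=V/V_B$ and $geV_B=2[2\pi\lambda/\Gamma(g)]^{1/(1-g)}$. We show that $D_*>0$. The contact is therefore capacitive for $T<1/2$ and inductive for $T>1/2$, for every $g$ and $D$.

For $g=1/m$ with integer $m\ge2$, and arbitrary $\Theta$ and $V$, the result is

$$E_*=\frac e2\,\frac{\partial}{\partial V}\int d\theta\,(R_\theta-T_\theta)\,(f_+-f_-)\,\rho_+ .\tag{6}$$

The $f_a(\theta)$ are the known occupations of the Bethe quasiparticles, given in Eq. (23) below. These are a kink and an antikink ($a=\pm$) and $m-2$ neutral breathers. A kink of energy $\Theta e^\theta$ keeps its charge with probability $T_\theta=1-R_\theta=[1+e^{-2(m-1)(\theta-\theta_B)}]^{-1}$, where $\Theta_B=\Theta e^{\theta_B}\propto\lambda^{1/(1-g)}$ [5]. The new ingredient is the dressed DOS of the barrier, which solves

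$$\rho_a=\tfrac12(\delta_{a+}+\delta_{a-})\,\kappa(\theta-\theta_B)+\sum_bN_{ab}\,\kappa*[(1-f_b)\rho_b].\tag{7}$$

The star denotes convolution, and $\kappa(\theta)=(m-1)/[2\pi\cosh(m-1)\theta]$. The matrix $N$ is the incidence matrix of the chain $1,\dots,m-2$ with both nodes $\pm$ attached to node $m-2$. Since $\|N\|<2$ and $\int\kappa\,d\theta=1/2$, iteration of Eq. (7) converges to a positive solution. Equation (6) applies the $(R-T)$ law to each quasiparticle separately, and it no longer factorizes as Eq. (4) does.

The status of these formulas is as follows. We derive Eq. (3) and the factorization in Eq. (4) to all orders in $\lambda$ without using integrability. The explicit forms of $D_*$ use the published dc current. Equation (6) takes the factorized scattering solution [5,17] as given. Beyond the radius of convergence in $\lambda$ we assume, as is customary, that the response is the analytic continuation of its series. Three checks in that regime are given at the end.

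The model contains one Gaussian field $\phi(t)$, the phase difference of the incoming channels at the barrier. It is in equilibrium at temperature $\Theta$, with

$$[\phi(t),\phi(t')]=-2\pi ig\,{\rm sgn}(t-t'),\qquad\langle\dot\phi(t)\dot\phi(0)\rangle=-\frac{2g}{s(t-i0)^2},\tag{8}$$

where $s(t)=\sinh(\pi\Theta t)/\pi\Theta$. In the interaction picture the barrier is $\lambda_+e^{i\phi}+\lambda_-e^{-i\phi}$, with $\lambda_\pm(t)=\lambda\exp(\pm i\int^tv\,dt')$ and $v=geV$. The exponentials are normalized by $\langle e^{i\phi(t)}e^{-i\phi(0)}\rangle=[is(t-i0)]^{-2g}$.

Let $U(t)$ be the evolution from the remote past, and put $X_\pm=\lambda_\pm U^{-1}e^{\pm i\phi}U$. The barrier energy, the incoming current and the backscattered current are

$$H_B=X_++X_-,\qquad I_{\rm in}=G_0V+\frac{e\dot\phi}{2\pi},\qquad I_B=ige(X_+-X_-).\tag{9}$$

The transmitted current is $I=I_{\rm in}-I_B$, and $I_{\rm out}=I_{\rm in}-2I_B$.

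Write the response of $I$ as $G_*=G_0T-i\omega E_*+\dots$. For edge channels with transit time $\tau_d$ between the reservoirs, a central barrier and an antisymmetric bias, the admittance at the reservoirs is

$$G=\tfrac12\big[G_0+e^{i\omega\tau_d}(2G_*-G_0)\big].$$

The edges have $D=2G_0\tau_d$, so expansion in $\omega$ gives Eq. (2).

To find $E_*$ we expand $X_+(t_0)$ in nested commutators. This produces the real-time Coulomb gas of Ref. [15]. Take times $t_0>t_1>\dots$ and signs $\sigma_k=\pm1$ with $\sigma_0=1$, and define

$$q_k=\sum_{j<k}\sigma_j,\qquad W_k=\exp\Big[i\sum_{j\le k}\sigma_j\phi(t_j)\Big].$$

Equation (8) gives $i[e^{i\sigma_k\phi(t_k)},W_{k-1}]=2\sigma_k\sin(\pi gq_k)W_k$. Hence

$$X_+(t_0)=\sum_{r\ge0}\sum_{\{\sigma\}}\int\prod_{k=1}^r\big[2\sigma_k\sin(\pi gq_k)\,dt_k\big]\prod_{k=0}^r\lambda_{\sigma_k}(t_k)\;W_r .\tag{10}$$

The sequence $q_k$ starts at 1 and moves in unit steps, and a term vanishes if any of $q_1,\dots,q_r$ is zero. Consequently, *every term of $X_+$ has total charge $\sum\sigma_k\ge0$*.

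Only neutral terms, with $r=2n-1$, have a nonzero average. Each is described by a step function $q(t)$, equal to $q_k\ge1$ on $(t_k,t_{k-1})$ and zero outside $(t_r,t_0)$. We call it an excursion, with duration $\ell=t_0-t_r$ and area $A=\int q\,dt=\sum\sigma_kt_k$. At constant bias its weight is

$$d\mu=(-\lambda^2)^n\,e^{ivA}\prod_{j<k}s(t_j-t_k)^{2g\sigma_j\sigma_k}\prod_{k=1}^r2\sin(\pi gq_k)\,dt_k .\tag{11}$$

Below, $\int d\mu$ includes the sums over $n$ and over the signs. We need the two quantities

$$\Sigma=\langle X_+\rangle=\int d\mu,\qquad\Lambda=\int\ell\,d\mu .\tag{12}$$

A prime on $\Sigma$ or $\Lambda$ denotes $\partial/\partial v$.

These integrals are finite in each order. A cluster of $j\ge2$ times of small diameter $\varepsilon$ contributes at most of order $\varepsilon^{j(1-g)-1}$, which vanishes for $g<1/2$. Long excursions are suppressed by $\exp(-2\pi g\Theta\int q^2dt)$. At $\Theta=0$ we take $v$ on the positive imaginary axis, where $A\ge\ell$ ensures convergence, and continue back to real $v$. This amounts to rotating the contours of all intervals $t_{k-1}-t_k$. In the ac response the rotation is allowed for $|\omega|<v$.

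The weight (11) is invariant under reversal of an excursion,

$$t_k\to t_0+t_r-t_{r-k},\qquad\sigma_k\to-\sigma_{r-k}.$$

Reversal preserves $\ell$ and $A$. Under $\int d\mu$ we may therefore replace

$$\int(t_0-t)\,q(t)\,dt\to\frac{\ell A}2,\qquad\sum_k(t_0-t_k)\to n\ell .\tag{13}$$

For a time-dependent bias, $e^{ivA}$ becomes $\exp(i\int vq\,dt)$. The response of $\langle X_+\rangle$ to $\delta v\,e^{-i\omega t}$ is thus

$$i\int d\mu\int dt\,q(t)\,e^{i\omega(t_0-t)}=\Sigma'+\frac{i\omega}2\Lambda'+O(\omega^2).$$

For $X_-$ one replaces $\Sigma$ and $\Lambda$ by their complex conjugates. Equation (9) then gives

$$T={\rm Re}\,\mathcal T,\qquad\mathcal T\equiv1-4\pi ig\,\Sigma',\qquad E_*=-(ge)^2\,{\rm Im}\,\Lambda' .\tag{14}$$

The problem is reduced to the weighted duration $\Lambda$.

We determine $\Lambda$ by varying $\lambda_+$ at fixed $\lambda_-$. This variation is not Hermitian, but only its algebra is needed. For $t>0$ one has $\delta U(t)/\delta\ln\lambda_+(0)=-iU(t)X_+(0)$, and therefore

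$$\frac{\delta\langle X_+(t)\rangle}{\delta\ln\lambda_+(0)}=-ic(t),\qquad c(t)=\langle[X_+(t),X_+(0)]\rangle .$$

In Eq. (10), the same derivative selects a vertex with $\sigma_k=+1$. Taking the first moment and using Eq. (13), we obtain

$$-i\int_0^\infty t\,c(t)\,dt=\int d\mu\sum_k\frac{1+\sigma_k}2(t_0-t_k)=\frac12\int(n\ell-A)\,d\mu .$$

The function $c$ is odd in $t$. Let $\chi=i\int_{-\infty}^\infty t\,c\,dt$ be the slope at $\omega=0$ of its transform $\tilde c(\omega)=\int e^{i\omega t}c\,dt$. Since $\int A\,d\mu=-i\Sigma'$, it follows that

$$\frac\lambda2\frac{\partial\Lambda}{\partial\lambda}=-i\Sigma'-\chi .\tag{15}$$

Now consider $C(t)=\langle X_+(t)X_+(0)\rangle-\Sigma^2$. The charges of the two factors are nonnegative and must add up to zero, so *each factor is neutral*. A neutral term contains $W_r=\exp(i\int q\dot\phi\,dt)$, and its coefficient does not depend on $t_0$. Hence $C$ is an equilibrium correlation function of the free field, even at finite bias. It obeys

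$$\tilde c(\omega)=(1-e^{-\omega/\Theta})\,\tilde C(\omega),\qquad\text{so that}\qquad\chi=\tilde C(0)/\Theta .\tag{16}$$

In $S(H_B,I_B)$ the mixed products of $X_+$ and $X_-$ cancel, leaving $S(H_B,I_B)=-2ge\,{\rm Im}\,\tilde C(0)$. Wick's theorem with $S(\dot\phi,\dot\phi)=4\pi g\Theta$ gives $S(W_r,\dot\phi)=4\pi ig\Theta A\langle W_r\rangle$. Thus $S(H_B,I_{\rm in})=4ge\Theta\,{\rm Re}\,\Sigma'$. Combining these with Eqs. (15) and (16), we find

$$S(H_B,I_{\rm out})=4ge\Theta\,({\rm Re}\,\Sigma'+{\rm Im}\,\chi)=-2ge\Theta\,\lambda\,\partial_\lambda{\rm Im}\,\Lambda .\tag{17}$$

Differentiation with respect to $V$ and comparison with Eq. (14) establish the sum rule (3).

At zero temperature $\chi$ follows from the long-time tail of $C$. The dipole expansion used for this step is familiar from work on the Shiba relation [16] and on low frequency noise [14]. Take two excursions $q$ and $\bar q$, displaced by the imaginary time $-i\tau$. By Eq. (8), their joint weight is $d\mu\,d\bar\mu$ times

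$$\exp\Big[2g\int dt\,dt'\,\frac{q(t)\,\bar q(t')}{(t-t'-i\tau)^2}\Big].$$

The exponent is bounded in modulus by $2gA\bar A/\tau^2$ and is asymptotic to $-2gA\bar A/\tau^2$. In each order the exponential grows at most as a power of $\ell+\bar\ell$, uniformly for large $\tau$. For imaginary $v$ we can therefore take the limit under the integrals, and

$$\tau^2C(-i\tau)\to-2g\Big(\int A\,d\mu\Big)^2=2g\,\Sigma'^2 .$$

On the other hand, the ground state spectrum is one-sided, so

$$C(-i\tau)=\int_0^\infty\frac{d\omega}{2\pi}\,\tilde c(\omega)\,e^{-\omega\tau}\simeq\frac{\chi}{2\pi\tau^2}.$$

Hence $\chi=4\pi g\Sigma'^2$, and Eq. (15) closes:

$$\frac\lambda2\frac{\partial\Lambda}{\partial\lambda}=\frac{\mathcal T(\mathcal T-1)}{4\pi g}.\tag{18}$$

At $\Theta=0$, Eq. (11) shows that $\Lambda$ and $\mathcal T$ are series with real coefficients in $\lambda^2(-iv)^{2g-2}$. In particular $v\Lambda'=-(1-g)\lambda\,\partial_\lambda\Lambda$. Equation (14) now yields

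$$E_*=\frac{(1-g)e}{2\pi V}\,{\rm Im}\,[\mathcal T(\mathcal T-1)]=-\frac{(1-g)e}{2\pi V}\,(R-T)\,{\rm Im}\,\mathcal T .\tag{19}$$

This is the factorization in Eq. (4).

To make it explicit we use the known dc current at $\Theta=0$ [5,7],

$$I=G_0V\sum_{n\ge0}\frac{(-1)^n\,\Gamma(1+gn)\,\Gamma(\frac32)}{n!\;\Gamma(\frac32-(1-g)n)}\,u^{-2n(1-g)} .\tag{20}$$

Its $n=1$ term, compared with Eq. (11), fixes $V_B$ as stated below Eq. (5). Because the coefficients of $\mathcal T$ are real, they are determined by ${\rm Re}\,\mathcal T=G_0^{-1}dI/dV$. This holds directly for irrational $g$, and by continuity for all $g$. The reflection formula for $\Gamma$ gives

$$\mathcal T=\sum_{n\ge0}\frac{(-1)^n\,\Gamma(1+gn)\,\Gamma(\frac12+(1-g)n)}{\sqrt\pi\;n!}\,(-iu)^{-2n(1-g)} .\tag{21}$$

Writing the product of gamma functions as $\Gamma(n+\frac32)$ times a beta integral and summing over $n$ gives Eq. (5).

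For ${\rm Im}\,u\ge0$ the phase of $(-iu)^{2g-2}$ is at most $\pi(1-g)$ in modulus, so the bracket in Eq. (5) stays away from zero. Thus $\mathcal T$ is bounded and analytic in the upper half plane. It tends to 1 at infinity and satisfies $\mathcal T(-u)=\mathcal T(u)^*$ for real $u$. The Kramers–Kronig relation in the voltage then turns Eq. (19) into Eq. (4).

It remains to show that $D_*>0$. Applying the reflection formula and a beta integral to the imaginary part of Eq. (21) gives

$$-{\rm Im}\,\mathcal T=g\int_0^1\frac{dy}{\sqrt{y(1-y)}}\;w\frac{db}{dw}\bigg|_{w=(y/u^2)^{1-g}},\qquad b(w)=\sum_{n\ge0}\binom{(1-g)n}{n}w^n .\tag{22}$$

By Lagrange inversion, $b=z/(1-g+gz)$ with $w=z^g-z^{g-1}$. Both $b$ and $w$ increase with $z\ge1$. The integrand is therefore positive and analytic for all $u>0$, which proves the claim.

We turn to finite temperature, with $g=1/m$. The sum rule is useful here because the Bethe ansatz gives zero-frequency correlations directly. We use three published ingredients.

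(i) The occupations of the incoming quasiparticles are [5]

$$f_a=\frac1{1+e^{\epsilon_a-\mu_a}},\qquad\epsilon_a=-\sum_bN_{ab}\,\kappa*\ln f_b .\tag{23}$$

Here $\mu_\pm=\pm eV/2\Theta$, and $\mu_j=0$ for the breathers. For $\theta\to\infty$ one has $\epsilon_a\simeq M_ae^\theta$, with $M_\pm=1$, $M_j=2\sin\pi j\xi$ and $\xi=g/[2(1-g)]$. For $m=2$ simply $\epsilon_\pm=e^\theta$. The symmetric scattering kernel $\varphi$ obeys $1-\varphi=(1-N\kappa)^{-1}$, with products understood as convolutions.

(ii) The barrier scatters the particles one at a time [5,17]. A breather acquires a phase $\eta_j$. The kink doublet is multiplied by $\exp(i\eta_++i\alpha\tau_x)$, where $\tau_{x,y,z}$ are Pauli matrices, $\eta_-=\eta_+$, and $\cos2\alpha=T_\theta-R_\theta$. All phases depend on $\theta-\theta_B$ only. The bare densities $d_a=\partial_\theta\eta_a/2\pi$ solve Eq. (7) with $f=0$.

(iii) Two one-body conserved quantities with eigenvalues $p_a(\theta)$ and $k_a(\theta)$ have the covariance per unit time [8,18]

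$$-\frac\Theta{2\pi}\sum_a\int d\theta\,(\partial_\theta f_a)\,p_a^{\rm dr}k_a^{\rm dr},\qquad p^{\rm dr}=(1-\varphi f)^{-1}p .\tag{24}$$

Here we have inserted the total density of states per unit time, $\Theta\,\partial_\theta\epsilon_a/2\pi$.

Put $\rho=d^{\rm dr}$. Multiplying $\rho=d+\varphi f\rho$ by $1-N\kappa$ gives Eq. (7), and in particular $\rho_+=\rho_-$.

With $U$ now the full scattering operator, the time integral of $H_B$ is $iU^{-1}\lambda\partial_\lambda U$, and $\lambda\partial_\lambda=(1-g)^{-1}\partial_{\theta_B}$. Up to a constant, each particle therefore contributes

$$\frac{2\pi d_a+\tau_x\,\partial_\theta\alpha}{1-g}\quad\text{to}\int H_B\,dt,\qquad e\,(\tau_z\cos2\alpha+\tau_y\sin2\alpha)\quad\text{to}\int I_{\rm out}\,dt .$$

The Pauli terms are absent for breathers.

The incoming ensemble is diagonal in the $\tau_z$ of every particle. Terms containing $\tau_x$ or $\tau_y$ can have a nonzero average only if both act on the same particle, and then their anticommutator vanishes. Only the diagonal parts remain. With $k_\pm=\pm(T_\theta-R_\theta)$ and $k_j=0$, Eq. (24) gives

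$$S(H_B,I_{\rm out})=-\frac{e\Theta}{1-g}\sum_a\int d\theta\,(\partial_\theta f_a)\,\rho_a\,k_a^{\rm dr}.\tag{25}$$

This expression is a derivative with respect to $\lambda$. To see it, define

$$J=\sum_a\int d\theta\,k_af_a\rho_a=\big(k,\;f(1-\varphi f)^{-1}d\big).$$

The shift $\theta\to\theta+\theta_B$ moves all dependence on $\theta_B$ into $f$. Moreover,

$$\delta\big[f(1-\varphi f)^{-1}\big]=(1-f\varphi)^{-1}\,\delta f\,(1-\varphi f)^{-1}.$$

The sum in Eq. (25) is thus $\partial J/\partial\theta_B$, and $S(H_B,I_{\rm out})=-e\Theta\,\lambda\partial_\lambda J$. By Eq. (17), $J-2g\,{\rm Im}\,\Lambda$ is independent of $\lambda$.

For $\lambda\to0$ we have $\Lambda\to0$ and $\theta_B\to-\infty$, where the $f_a$ tend to constants. In this limit $\rho_a$ becomes even in $\theta-\theta_B$, while $k_a$ is odd. Since $0\le\rho_a\le d_a$ and $d_a$ is integrable, $J\to0$ as well. Therefore $J=2g\,{\rm Im}\,\Lambda$, and Eq. (14) becomes $E_*=-(e/2)\,\partial J/\partial V$. This is Eq. (6).

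Three limits test the results at strong backscattering. For $g=1/2$, expansion of the exact free-fermion admittance [4,9] gives

$$E_*=-\frac{G_0}2\int_{-\infty}^\infty d\varepsilon\,\frac{\partial f_F(\varepsilon-v)}{\partial\varepsilon}\,\frac{\Theta_B(\Theta_B^2-\varepsilon^2)}{(\Theta_B^2+\varepsilon^2)^2},$$

where $f_F$ is the Fermi function. This equals Eq. (6) with $\rho_+=1/[4\pi\cosh(\theta-\theta_B)]$. At $\Theta=0$ it equals Eq. (4) with $T=v^2/(v^2+\Theta_B^2)$.

For $g\to0$ at $\Theta=0$ and fixed $v_B=geV_B$, the phase at the barrier obeys the classical equation $\dot\Phi=v+v_B\sin\Phi$. Linearizing about the pinned solution for $v<v_B$ gives $E_*=G_0/\sqrt{v_B^2-v^2}$. Equations (5) and (19) give the same value, since $\mathcal T=-iu/\sqrt{1-u^2}$ in this limit.

The third test compares Eqs. (4) and (6) for every $m$. For $V\to0$, the substitution $1-x=(-iu)^2y$ in Eq. (5) leads to

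$$E_*=\frac{\Gamma(\frac12+\xi)\,\Gamma(1-\xi)}{2\pi^{3/2}}\,\frac e{V_B}.\tag{26}$$

In Eq. (6) at $\Theta,eV\ll\Theta_B$, only $\theta\ll\theta_B$ matters. Fourier transformation of Eq. (7) with $f=0$ shows that there $2\pi d_a\simeq M_ae^{\theta-\theta_B}/\sin\pi\xi$. All particles thus have the same delay $1/(\Theta_B\sin\pi\xi)$, and $E_*=G_0/(2\Theta_B\sin\pi\xi)$. The two values coincide by the known relation [5] between the scales, $eV_B=2\sqrt\pi\,\Theta_B\Gamma(\frac12+\xi)/[g\Gamma(\xi)]$.

As an example, take the Laughlin state $g=1/3$. Equation (26) gives $E_*\approx0.135\,e/V_B$, or about $2\,$fF for $V_B=10\,\mu$V. This is larger than the geometric capacitance of $1\,$fF assumed in Ref. [3]. With increasing bias, $E_*$ passes through zero at $dI/dV=e^2/6h$ and finally decays as $-V^{-7/3}$.

Opening the contact by heating has a different effect. For $V=0$ and $\Theta\gg\Theta_B$, the $n=1$ term of Eq. (14) gives

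$$E_*=2(ge\lambda)^2\sin\pi g\int_0^\infty t^2\,s(t)^{-2g}\,dt>0 .$$

The barrier then responds capacitively although $T$ is close to unity. No positive DOS inserted in the $(R-T)$ law reproduces this sign.

In conclusion, the emittance of a strongly correlated point contact is determined by dc quantities. At zero temperature it is $(R-T)/4$ times a positive DOS, whose many-body part is a Kramers–Kronig transform of the differential conductance. For $g=1/m$ it follows at any temperature and bias from one linear equation added to the thermodynamic Bethe ansatz. We have not treated spin, several channels, or the intermediate regime $C_0\sim D$ of Eq. (1), because the derivation relies on the commutator in Eq. (8). Once $g$ and the edge transit time are known, Eq. (4) has no adjustable parameter. It can be tested by measuring the phase of the ac current and the dc characteristic of the same sample.
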